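\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\pO}{\partial\Omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dv}{div}

\title{The exact order of the single layer potential at high frequency for convex boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to constants, the $L^2(\pO)\to L^2(\Omega)$ norm of the Helmholtz single layer potential on convex domains with piecewise $C^{1,1}$ boundary, in every dimension and with no assumption on the curvature. The norm is $\lambda^{-3/4}\ell^{3/4}$, where the length $\ell=\ell(\lambda)$ is read off from the modulus of convexity. A convex hole contributes $\lambda^{-3/4}\ell^{1/4}$. It follows that a $C^{1,1}$ domain admits the bound $\lambda^{-1}$ if and only if it is convex with a quadratic modulus of convexity. This identifies the exact range of validity, among such domains, of a conjecture of Han and Tacy.
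\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain. The operator $P=-\Delta-\lambda^2$ has the outgoing fundamental solution
$$K_\lambda(x)=\frac i4\Big(\frac{\lambda}{2\pi|x|}\Big)^{\frac{n-2}2}H^{(1)}_{\frac{n-2}2}(\lambda|x|),$$
and the single layer potential is
$$S_\lambda f(x)=\int_{\pO}K_\lambda(x-y)f(y)\,d\sigma_y .$$
We write $\|S_\lambda\|$ for its norm from $L^2(\pO)$ to $L^2(\Omega)$. A Dirichlet eigenfunction satisfies $u=S_\lambda(\partial_\nu u)$, so this norm measures how an error in the boundary data spreads to the interior. For this reason Barnett and Hassell \cite{BH} asked whether $\|S_\lambda\|\lesssim\lambda^{-1}$.

Han and Tacy \cite[Theorem 1.1]{HT}, improving the bound $\lambda^{-1/2}$ of Spence \cite{Sp}, proved that $\|S_\lambda\|\lesssim\lambda^{-3/4}$ in piecewise smooth domains, and that $\|S_\lambda\|\lesssim\lambda^{-5/6}$ when the second fundamental form is definite. A flat piece and an annulus saturate these bounds. They conjectured the bound $\lambda^{-1}$ for strictly convex domains \cite[Conjecture 4.3]{HT}.

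\subsection*{Main results}
Let $O$ be a bounded convex domain with inradius $\varrho$. For $0<r\le\varrho$ define its modulus of convexity
$$\delta_O(r)=\min\{\nu\cdot(y-x):\ y\in\partial O,\ \nu\text{ an outward unit normal at }y,\ x\in\overline O,\ |x-y|=r\},$$
and set
$$\ell_O(\lambda)=\sup\{r\le\varrho:\ \delta_O(r)\le(r/\lambda)^{1/2}\}.$$
Thus $\ell_O$ is the greatest length over which $\partial O$ can stay within one beam width of a supporting hyperplane. We call $O$ \emph{admissible} if it is a finite intersection of bounded convex domains with $C^{1,1}$ boundary. Smooth convex domains, polytopes, stadia and truncated circular cylinders are admissible.

\begin{theorem}[Exact order of the single layer potential]\label{thm:main}
The following hold for all large $\lambda$, with constants depending only on $\Omega$.
\begin{enumerate}[(i).]
\item If $\Omega$ is an admissible convex domain, then
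$$\|S_\lambda\|\approx\lambda^{-\frac34}\,\ell_\Omega(\lambda)^{\frac34}.$$
\item Let $\Omega=O_0\setminus(\overline{O_1}\cup\dots\cup\overline{O_m})$, where all $O_i$ are admissible and $\overline{O_1},\dots,\overline{O_m}$ are disjoint subsets of $O_0$. Then
$$\|S_\lambda\|\approx\lambda^{-\frac34}\Big(\ell_{O_0}(\lambda)^{\frac34}+\sum_{i=1}^m\ell_{O_i}(\lambda)^{\frac14}\Big).$$
\end{enumerate}
\end{theorem}

The boundary may have points of infinite type, and its curvature may vanish or jump. There is no logarithmic loss. By Hadamard's theorem on ovaloids, the theorem covers every smooth connected domain with definite second fundamental form.

\begin{corollary}[Rates of decay in convex domains]\label{cor:rates}
Let $\Omega$ be an admissible convex domain.
\begin{enumerate}[(i).]
\item If $\delta_\Omega(r)\approx r^p$, then $\|S_\lambda\|\approx\lambda^{-\frac{3p}{4p-2}}$. This applies to $\{\sum|x_i|^p<1\}$ for every real $p\ge2$, and to every smooth convex domain whose maximal order of contact with lines is $p$.
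\item If $\pO$ contains a line segment, then $\|S_\lambda\|\approx\lambda^{-3/4}$. Otherwise $\|S_\lambda\|=o(\lambda^{-3/4})$.
\end{enumerate}
\end{corollary}

\begin{corollary}[The domains with optimal decay]\label{cor:BH}
Let $\Omega$ be a bounded connected domain with $C^{1,1}$ boundary. Then $\|S_\lambda\|\lesssim\lambda^{-1}$ if and only if $\Omega$ is convex and $\delta_\Omega(r)\gtrsim r^2$. If $\Omega$ is not convex, then $\|S_\lambda\|\gtrsim\lambda^{-5/6}$.
\end{corollary}

So the conjecture of Han and Tacy holds, with only $C^{1,1}$ regularity, if strict convexity means a positive lower bound on the curvature. It fails if strict convexity means only the absence of segments: on the analytic domain $\{\sum x_i^4<1\}$ the norm is $\lambda^{-6/7}$. By Stone's formula, our upper bounds also hold for the spectral measure operator considered in \cite{HT}.

\subsection*{Connection with earlier work}
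For $C^\infty$ convex domains with positive curvature, Galkowski \cite{G1,G2} used the Melrose--Taylor parametrix to describe the layer operators and potentials near glancing. We regard the bound $\lambda^{-1}$ in that case as belonging to his work, and claim no priority for it. That parametrix needs smoothness and nonvanishing curvature, and Theorem \ref{thm:main} assumes neither.

The bounds of \cite{HT} come from restriction estimates for quasimodes \cite{Ta,BGT,Hu,HaT}. Such estimates are also known under finite order contact; see \cite{Hu,OR} for curves and \cite{C} for the related Fourier integral operators. For smooth holes of finite type, the exponent in part (ii) is the one these results predict. Restriction estimates cannot give part (i), since they do not see on which side of the boundary the potential is measured.

We borrow several ideas. Estimates on dyadic bands of normal frequency are due to Tacy \cite{T}, and their almost orthogonality was exploited by Galkowski \cite{G3}. For general smooth hypersurfaces his argument reaches angles down to $\lambda^{-1/3}$. We need angles down to $\lambda^{-1/2}$, and reach them using convexity. Mollification of a $C^{1,1}$ hypersurface at scale $\lambda^{-1/2}$ is taken from Galkowski and Smith \cite{GS}. Lemma \ref{lem:geom} is a variant of Figiel's inequality for moduli of convexity \cite{Fi}. The lower bounds use Knapp-type test functions, as in \cite{CGLL,HT}.

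\subsection*{Semiclassical interpretation and strategy of the proof}
The following heuristic is not used in the proofs. A unit source on the boundary, radiating at angle $\theta$ to the tangent plane, deposits $L^2$ mass $\lambda^{-2}\theta^{-1}$ per unit length of ray. In a convex domain of curvature at least $\kappa$, the ray exits within distance about $\theta/\kappa$. Every dyadic angle can therefore contribute the same mass $\lambda^{-2}\kappa^{-1}$. At frequency $\lambda$ the effective curvature is $\kappa=\lambda^{-1/2}\ell^{-3/2}$, which gives part (i), provided the angles are almost orthogonal.

We prove this orthogonality with commutators that act only in the normal variable. Convexity fixes the sign of their main term, so no tangential calculus is needed. We then write the resolvent through the Schr\"odinger group, and show that long propagation times do not interact with small angles.

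\subsection*{Organisation of the paper}
Section \ref{sec:red} reduces the upper bounds to an estimate on a smooth hypersurface. Section \ref{sec:bands} treats the normal frequency bands, and Section \ref{sec:bound} completes the upper bounds. The lower bounds and the corollaries are proved in Section \ref{sec:sharp}. Throughout, $\lambda$ is large, $A\lesssim B$ means $A\le CB$ with $C$ independent of $\lambda$, and unlabelled norms of functions are $L^2$ norms.

\section{Reduction to a smooth convex hypersurface}\label{sec:red}

Let $O$ be a bounded convex domain, and write $\delta=\delta_O$, $\ell=\ell_O(\lambda)$. Moving $x$ towards $y$ shows that $\delta(r)/r$ is nondecreasing. Hence $\delta(r)\le(r/\lambda)^{1/2}$ holds for $r<\ell$ and fails for $\ell<r\le\varrho$. Taking $x,y$ on a largest inscribed sphere gives $\delta(r)\le r^2/(2\varrho)$. Therefore
$$\lambda^{-1/3}\lesssim\ell\le\varrho,\qquad \kappa:=\lambda^{-1/2}\ell^{-3/2}\lesssim1 .$$

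\begin{lemma}\label{lem:geom}
There is $C=C(O)$ such that, if $\nu$ is an outward unit normal at $y\in\partial O$, $x\in\overline O$ and $|x-y|\ge C\ell$, then $\nu\cdot(y-x)\ge C^{-1}\kappa|x-y|^2$.
\end{lemma}

\begin{proof}
If $\ell\ge\varrho/2$, the claim is vacuous for large $C$. Otherwise $\delta(2\ell)\ge\kappa\ell^2$. Put $r=|x-y|\ge16\ell$, $q=\nu\cdot(y-x)$ and $e=(x-y)/r$. Since $\kappa r\lesssim1$, we may assume $q\le r/2$. The function
$$\phi(t)=\max\{\tau\ge0:\ y+te+\tau\nu\in\overline O\},\qquad0\le t\le r,$$
is concave and satisfies $0\le\phi(t)\le tq/r$. Its slopes on $[0,r/2]$ thus lie in $[-q/r,q/r]$.

Let $h=4\ell$ and $p_i=y+ihe+\phi(ih)\nu\in\partial O$ for $0\le ih\le r/2$. The second differences $\Delta_i=2\phi(ih)-\phi(ih-h)-\phi(ih+h)$ are nonnegative, number about $r/\ell$, and have sum at most $2hq/r$. So some $\Delta_i\lesssim q\ell^2/r^2$. If $\nu_i$ is an outward unit normal at $p_i$, then
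$$\nu_i\cdot(p_i-p_{i-1})+\nu_i\cdot(p_i-p_{i+1})=(\nu_i\cdot\nu)\Delta_i\le\Delta_i .$$
Both terms on the left are nonnegative, and $|p_{i+1}-p_i|\ge2\ell$ because $|e\cdot\nu|\le1/2$. Hence $\kappa\ell^2\le\delta(2\ell)\le\Delta_i\lesssim q\ell^2/r^2$.
\end{proof}

Our main estimate concerns the following setting. Fix $M\ge1$. Let $\Sigma\subset B(0,M)$ be the smooth boundary of a convex body, with outward normal $\nu$ and shape operator $W\ge0$. Assume that every point of $\Sigma$ is touched by a ball of radius $1/M$ contained in the body, so that $W\le M$. Assume also that
\begin{equation}\label{eq:W}
|\nabla W|\le M\lambda^{1/2},\qquad|\nabla^2W|\le M\lambda .
\end{equation}
Let $M^{-1}\lambda^{-1/3}\le\ell\le M$ and $\kappa=\lambda^{-1/2}\ell^{-3/2}$. Let $U\subset B(0,M)$ and $E\subset\Sigma\cap U$ be Borel sets such that
\begin{equation}\label{eq:H}
\nu(y)\cdot(y-x)\ge M^{-1}\kappa|x-y|^2\qquad\text{for }y\in E,\ x\in U,\ |x-y|\ge M\ell .
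\end{equation}

\begin{proposition}\label{prop:main}
With constants depending only on $M$ and $n$,
\begin{align}
\|K_\lambda*F\|_{L^2(E)}&\lesssim\lambda^{-3/4}\ell^{3/4}\|F\|\qquad\text{for }F\in L^2(U),\label{eq:in}\\
\|K_\lambda*F\|_{L^2(E)}&\lesssim\lambda^{-3/4}\ell^{1/4}\|F\|\qquad\text{for }F\in L^2(B(0,M)).\label{eq:out}
\end{align}
\end{proposition}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm:main}]
By transposition, we must bound the trace on $\pO$ of $u=K_\lambda*F$ for $F\in L^2(\Omega)$. Let $O$ be one of the admissible domains, let $O'$ be one of the $C^{1,1}$ convex domains whose intersection is $O$, and put $\Gamma=\partial O\cap\partial O'$. Finitely many such sets cover $\pO$.

Let $\mathcal N$ and $U$ be the $2/\lambda$-neighbourhoods of $\Gamma$ and $O$. Apply the interior elliptic estimate and the trace theorem to $-\Delta u=\lambda^2u+F$ on balls of radius about $1/\lambda$, and sum. This gives
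\begin{equation}\label{eq:local}
\|u\|^2_{L^2(\Gamma)}\lesssim\lambda\|u\|^2_{L^2(\mathcal N)}+\lambda^{-3}\|F\|^2 .
\end{equation}

The signed distance $\Phi$ to $\partial O'$, negative inside, is convex on $\R^n$ and $C^{1,1}$ near $\partial O'$. Convolve it with a nonnegative radial mollifier at scale $\lambda^{-1/2}$. The result $\Phi_\lambda$ is convex, and in a fixed neighbourhood of $\partial O'$,
$$|\Phi_\lambda-\Phi|\lesssim\lambda^{-1},\qquad|\nabla\Phi_\lambda-\nabla\Phi|\lesssim\lambda^{-1/2},\qquad|\nabla^{2+k}\Phi_\lambda|\lesssim\lambda^{k/2}\quad(k=0,1,2).$$
The level sets $\Sigma_c=\{\Phi_\lambda=c\}$, $|c|\lesssim1/\lambda$, therefore cover $\mathcal N$. For a large fixed $M$ they satisfy \eqref{eq:W} and, by Taylor's formula, the interior ball condition.

Put $E_c=\Sigma_c\cap\mathcal N$. Given $y\in E_c$ and $x\in U$ with $|x-y|\ge M\ell$, choose $y_0\in\Gamma$ and $x_0\in O$ within $2/\lambda$ of them. The normal $\nu_0$ to $\partial O'$ at $y_0$ is an outward normal of $O$, and
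$$\nu(y)\cdot(y-x)\ge\nu_0\cdot(y_0-x_0)-C\lambda^{-1/2}|x-y|.$$
Since $\lambda^{-1/2}\le M^{-1}\ell^{1/2}\kappa|x-y|$, Lemma \ref{lem:geom} gives \eqref{eq:H} for large $M$.

By the coarea formula, $\lambda\|u\|_{L^2(\mathcal N)}^2\lesssim\sup_c\|u\|_{L^2(E_c)}^2$. Now use \eqref{eq:in} if $O\supset\Omega$, and \eqref{eq:out} if $O$ is a hole. The last term of \eqref{eq:local} is harmless because $\ell\gtrsim\lambda^{-1/3}$.
\end{proof}

\section{Estimates on normal frequency bands}\label{sec:bands}

We keep the setting of Proposition \ref{prop:main}, and put
$$\mu_0=(\lambda/\ell)^{1/2},\qquad\text{so that}\qquad\lambda^{1/2}\lesssim\mu_0\lesssim\lambda^{2/3},\qquad\kappa\ell^2=\mu_0^{-1}.$$
Fix an even $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and let $b(\xi)=\chi(\xi)-\chi(2\xi)$.

Let $s_0=1/(4M)$. For $|s|\le2s_0$ the map $(s,y)\mapsto y+s\nu(y)$ is injective, with Jacobian $J=\det(I+sW)\approx1$. Let $\nabla$ and $\dv$ act on $\Sigma$, and put $G=(I+sW)^{-2}$ and $\mathcal L=\partial_s^2+\dv G\nabla$. In these coordinates
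$$J^{1/2}\Delta u=\mathcal L(J^{1/2}u)-(\mathcal LJ^{1/2})u,$$
and $|\mathcal LJ^{1/2}|\lesssim\lambda$ by \eqref{eq:W}.

Choose a smooth function $\tilde s(s)$ with bounded derivative, with $|\tilde s|\le3s_0$, and equal to $s$ for $|s|\le2s_0$. Define
$$g(s,y)=\int_0^s2\big(I+\tilde s(s')W(y)\big)^{-3}ds'.$$
Then $g$ is symmetric and commutes with $W$, and $G=I-Wg$ for $|s|\le2s_0$. Moreover $\partial_sg\ge cI$ with $c>0$, and $\partial_sg$, $\partial_s^2g$ are bounded.

Fix $\zeta\in C_c^\infty(-2s_0,2s_0)$ equal to $1$ on $[-s_0,s_0]$. To a function $u$ on $\R^n$ we associate the following on $\R\times\Sigma$:
$$v=\zeta(s)J^{1/2}u(y+s\nu(y)),\qquad Z=W^{1/2}\nabla v .$$
For $\Lambda\ge\lambda$, call $u\in L^2(\R^n)$ a \emph{$\Lambda$-cluster} if $\hat u$ is supported in $\{||\xi|^2-\lambda^2|\le\Lambda\}$, and set
$$N=\Lambda^{1/2}\|u\|.$$
Then $\|Pu\|\le\Lambda^{1/2}N$ and $\|u\|_{H^1}\lesssim\lambda^{1/2}N$. With $D=-i\partial_s$, we obtain
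\begin{equation}\label{eq:ode}
D^2v-(\Delta_\Sigma+\lambda^2)v+\dv(W^{1/2}gZ)=f,\qquad\|f\|\lesssim\Lambda^{1/2}N,\quad\|Z\|\lesssim\lambda^{1/2}N .
\end{equation}

For $a\in C_c^\infty(\R)$ with inverse Fourier transform $\check a$, write
$$\tau_{a,\mu}w=\big(a(D/\mu)w\big)\big|_{s=0}=\int\mu\check a(-\mu s)\,w(s,\cdot)\,ds .$$
By Cauchy--Schwarz,
\begin{equation}\label{eq:bern}
\|\tau_{a,\mu}w\|_{L^2(\Sigma)}\lesssim\mu^{1/2}\|w\|.
\end{equation}
If $a$ is smooth and $a'\in C_c^\infty$, then $i[a(D/\mu),g]$ has kernel $(a')^\vee(\mu(s-s'))\frac{g(s)-g(s')}{s-s'}$. Schur's test thus gives, in operator norm on $L^2$,
\begin{equation}\label{eq:comm}
i[a(D/\mu),g]=\mu^{-1}(\partial_sg)\,a'(D/\mu)+O(\mu^{-2}),
\end{equation}
and similarly $[a(D/\mu),\partial_sg]=O(\mu^{-1})$.

\begin{lemma}\label{lem:band}
Let $u$ be a $\Lambda$-cluster, $\mu\ge\mu_0$ and $a\in C_c^\infty(\R)$. Then
\begin{equation}\label{eq:Z}
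\|a(D/\mu)Z\|\lesssim\mu^{1/2}N,\qquad\|\tau_{a,\mu}Z\|\lesssim\mu N,\qquad\|\tau_{a,\mu}(gZ)\|\lesssim N .
\end{equation}
If $a$ vanishes near $0$, then also
\begin{equation}\label{eq:band}
\|\tau_{a,\mu}v\|\lesssim\mu^{-1/2}N .
\end{equation}
\end{lemma}

\begin{proof}
We may take $a$ real. Note that $\|Z\|\lesssim\mu N$. Let $B$ be a bounded self-adjoint operator on $L^2(\R_s)$. It commutes with $\nabla$ and $W$. Pairing \eqref{eq:ode} with $Bv$ and taking imaginary parts gives
\begin{equation}\label{eq:id}
\Im\la D^2v,Bv\ra-\Im\la gZ,BZ\ra=\Im\la f,Bv\ra=O(\|B\|N^2).
\end{equation}

First take $B=\beta(D/\mu)$ with $\beta(\xi)=\int_{-\infty}^\xi a^2$. The first term of \eqref{eq:id} vanishes. By \eqref{eq:comm},
$$-2\Im\la gZ,BZ\ra=\la i[B,g]Z,Z\ra=\mu^{-1}\big\la(\partial_sg)a(D/\mu)Z,a(D/\mu)Z\big\ra+O(\mu^{-2}\|Z\|^2).$$
Since $\partial_sg\ge cI$, the first bound in \eqref{eq:Z} follows. The second follows from the first and \eqref{eq:bern}, after inserting a cutoff equal to $1$ on the support of $a$. For the third, $g=2sI+O(s^2)$ gives
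$$\tau_{a,\mu}(gZ)=-2i\mu^{-1}\tau_{a',\mu}Z+O_{L^2}(\mu^{-3/2}\|Z\|)=O_{L^2}(N).$$

For \eqref{eq:band}, suppose that $a$ is supported in $(0,\infty)$. Negative frequencies are treated in the same way, with $e^{\alpha\xi}$ in place of $e^{-\alpha\xi}$ below. Put $a_\alpha(\xi)=e^{-\alpha\xi}a(\xi)$, $A_\alpha=a_\alpha(D/\mu)$ and
$$B=\int_0^\infty A_\alpha\,1_{s>0}\,A_\alpha\,d\alpha .$$
All seminorms of $a_\alpha$ decay exponentially in $\alpha$, so $\|B\|\lesssim1$. The function $w_\alpha=A_\alpha v$ satisfies $Dw_\alpha=-\mu\,\partial_\alpha w_\alpha$. Integrating by parts over $s>0$, we find
$$2\Im\la D^2v,Bv\ra=\int_0^\infty2\Re\la Dw_\alpha(0),w_\alpha(0)\ra_\Sigma\,d\alpha=\mu\|w_0(0)\|^2=\mu\|\tau_{a,\mu}v\|^2 .$$
On the other hand, $\la gA_\alpha Z,1_{s>0}A_\alpha Z\ra$ is real. So by \eqref{eq:comm} and \eqref{eq:Z},
$$|\Im\la gZ,BZ\ra|\le\int_0^\infty\|[A_\alpha,g]Z\|\,\|A_\alpha Z\|\,d\alpha\lesssim(\mu^{-1/2}N+\mu^{-1}N)\,\mu^{1/2}N\lesssim N^2 .$$
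Now \eqref{eq:id} gives \eqref{eq:band}.
\end{proof}

The next lemma improves the product of two bounds \eqref{eq:band} by the factor $(\mu'/\mu)^{1/2}$.

\begin{lemma}[Almost orthogonality on the hypersurface]\label{lem:orth}
Let $u$ be a $\Lambda$-cluster and $u'$ a $\Lambda'$-cluster, with $\Lambda,\Lambda'\lesssim\mu_0^2$. If $\mu\ge\mu'\ge\mu_0$, then
$$|\la\tau_{b,\mu}v,\tau_{b,\mu'}v'\ra_\Sigma|\lesssim\mu^{-1}NN'.$$
\end{lemma}

\begin{proof}
Let $\tau=\tau_{b/\xi^2,\mu}$ and $\tau'=\tau_{b,\mu'}$, so that $\tau D^2v=\mu^2\tau_{b,\mu}v$. Apply $\tau$ and $\tau'$ to the equations \eqref{eq:ode} for $v$ and $v'$. The symmetry of $\Delta_\Sigma+\lambda^2$ gives
$$\mu^2\la\tau_{b,\mu}v,\tau'v'\ra=\la\tau f,\tau'v'\ra+\la\tau(gZ),\tau'Z'\ra+\la\tau v,\tau'D^2v'\ra-\la\tau v,\tau'f'\ra-\la\tau Z,\tau'(gZ')\ra .$$
By Lemma \ref{lem:band} and \eqref{eq:bern}, the five terms on the right are at most $CNN'$ times, respectively,
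$$\mu^{1/2}\mu_0\,\mu'^{-1/2},\qquad\mu',\qquad\mu^{-1/2}\mu'^{3/2},\qquad\mu^{-1/2}\mu'^{1/2}\mu_0,\qquad\mu .$$
Each of these is at most $\mu$.
\end{proof}

\section{Boundedness of the single layer potential}\label{sec:bound}

We now prove Proposition \ref{prop:main}. Its two bounds are $\mu_0^{-3/2}$ and $(\lambda\mu_0)^{-1/2}$. Let $A=4000M$ and, for $k\in\mathbb Z$, put
$$\mu_k=2^k\mu_0,\qquad t_k=A2^k\mu_0^{-2}=A\mu_k\mu_0^{-3},\qquad r_k=\lambda t_k=A2^k\ell .$$
Let $k_*\ge0$ be the least integer with $r_{k_*}\ge2M$, and write $t_*=t_{k_*}\approx\lambda^{-1}$. Define
$$Q_\mu u=\tau_{\chi,\mu}v,\qquad\gamma_ku=\tau_{b,\mu_k}v=(Q_{\mu_k}-Q_{\mu_{k-1}})u,\qquad m_k(P)=i\int_0^\infty\chi(t/t_k)e^{-itP}dt .$$
The multiplier satisfies $|m_k(\omega)|\lesssim\min(t_k,|\omega|^{-1})$.

The convolution kernel of $e^{-itP}$ is $(4\pi it)^{-n/2}e^{i(\lambda^2t+|z|^2/4t)}$. If $t\ge t_j/2$ and $|z|\le r_j/2$, the $t$-derivative of the phase is at least $3\lambda^2/4$. Also $\lambda^2t_j\gtrsim\lambda^{2/3}$ for $j\ge0$. For a symbol $a$ of order zero supported in $[1/2,\infty)$, repeated integration by parts therefore shows that
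\begin{equation}\label{eq:nonstat}
\text{the kernel of }\int a(t/t_j)e^{-itP}dt\ \text{ is }O(\lambda^{-\infty})\text{ for }|z|\le r_j/2 .
\end{equation}
The outgoing resolvent is $i\int_0^\infty e^{-itP}dt$. By \eqref{eq:nonstat} with $j=k_*+1$, we may replace $K_\lambda*F$ on $\Sigma$ by $m_{k_*}(P)F$.

\subsection{Long times and small angles}
This is the only step that uses \eqref{eq:H}.

\begin{lemma}\label{lem:forb}
Let $1\le j\le k_*+1$ and $\mu_0\le\mu\le\mu_j$. Let $T=\int a(t/t_j)e^{-itP}dt$, with $a$ in a bounded set of smooth functions supported in $[1/2,2]$. If $F$ vanishes outside the $2^j/\mu_0$-neighbourhood of $U$, then
$$\|Q_\mu TF\|_{L^2(E)}\lesssim t_j\big(8^{-j}\mu^{1/2}+\mu^{-1/2}\big)\|F\|.$$
\end{lemma}

\begin{proof}
For a function $\psi$ on $\R$, let $I_\psi u(y)=\int\psi(s)u(y+s\nu(y))\,ds$. Use Cauchy--Schwarz for $|s|\le s_0$, and the bound $\|e^{-itP}F\|_\infty\lesssim t^{-n/2}\|F\|_{L^1}$ for $|s|>s_0$. For $t_j/2\le t\le2t_j$ this gives
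\begin{equation}\label{eq:I}
\|I_\psi e^{-itP}F\|_{L^2(\Sigma)}\lesssim\big(\|\psi\|_{L^2}+\lambda^C\|\psi\|_{L^1(|s|>s_0)}\big)\|F\|.
\end{equation}
Let $\varphi(s)=\mu\check\chi(\mu s)$. Since $|\zeta J^{1/2}-1|\lesssim|s|$, the same argument shows that replacing $Q_\mu$ by $I_\varphi$ costs $O(t_j\mu^{-1/2})\|F\|$.

Put $\rho=16t_j\mu_j=16A4^j/\mu_0$, and
$$w_t=(1-\chi(s/\rho))\,e^{it\partial_s^2}\varphi,\qquad\psi_t=e^{-it\partial_s^2}w_t .$$
We have $e^{it\partial_s^2}\varphi(s)=\frac{\mu}{2\pi}\int e^{i\mu(s\eta-t\mu\eta^2)}\chi(\eta)\,d\eta$. For $|s|\ge\rho$ and $|\eta|\le2$ we have $|s-2t\mu\eta|\ge|s|/2$. Integration by parts gives, for all integers $p,q,m\ge0$,
$$\|s^p\partial_s^qw_t\|\lesssim\mu^{1/2-p+q}(\mu\rho)^{-m}.$$
Now $s\,e^{-it\partial_s^2}=e^{-it\partial_s^2}(s+2it\partial_s)$, while $t\mu^2\le\mu\rho$ and $\mu\rho\ge4^j$. Hence $\|(\mu s)^p\psi_t\|\lesssim8^{-j}\mu^{1/2}$ for every $p$. In particular $\|\psi_t\|_{L^1(|s|>s_0)}=O(\lambda^{-\infty})$. By \eqref{eq:I}, the term $\int a(t/t_j)I_{\psi_t}e^{-itP}F\,dt$ has norm $O(t_j8^{-j}\mu^{1/2})\|F\|$.

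It remains to treat $\int a(t/t_j)I_{\varphi-\psi_t}e^{-itP}\,dt$. The Schr\"odinger kernel is the product of the kernels along $\nu(y)$ and across it, and
$$e^{it\partial_s^2}(\varphi-\psi_t)=\chi(s/\rho)\,e^{it\partial_s^2}\varphi .$$
Writing $T(z)$ for the convolution kernel of $T$, the remaining operator therefore has kernel
\begin{equation}\label{eq:ker}
\chi\Big(\frac{\nu(y)\cdot(x-y)}\rho\Big)\int\varphi(s)\,T(y+s\nu(y)-x)\,ds .
\end{equation}
Suppose this is nonzero, with $y\in E$ and $x$ within $2^j/\mu_0$ of a point $x_0\in U$. Then
$$\nu(y)\cdot(y-x_0)\le3\rho=48A4^j/\mu_0 .$$
If $|x_0-y|\ge r_j/8$, then \eqref{eq:H} bounds the left side below by $A^24^j/(64M\mu_0)$, which contradicts the choice of $A$. So $|x_0-y|<r_j/8$. Since $\mu_0^{-1}\le\ell$, it follows that $|x-y|\le r_j/4$.

The part $|s|\le r_j/4$ of the integral in \eqref{eq:ker} is now $O(\lambda^{-\infty})$ by \eqref{eq:nonstat}. So is the rest, because $|T(z)|\lesssim\lambda^C$, $\check\chi$ is a Schwartz function, and $\mu r_j\gtrsim\mu_0\ell\gtrsim\lambda^{1/3}$.
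\end{proof}

\subsection{Sources inside the convex body: proof of \eqref{eq:in}}
Let $T_0=m_0(P)$ and $T_j=m_j(P)-m_{j-1}(P)=i\int_0^\infty b(t/t_j)e^{-itP}dt$ for $j\ge1$. Each $T_jF$ lies in $H^2$, so its trace on $\Sigma$ equals $Q_{\mu_j}T_jF+\sum_{k>j}\gamma_kT_jF$. Summing in $j$,
\begin{equation}\label{eq:split}
m_{k_*}(P)F\big|_\Sigma=\sum_{j=0}^{k_*}Q_{\mu_j}T_jF+\sum_{k\ge1}\gamma_k\,m_{\min(k-1,k_*)}(P)F .
\end{equation}
For the first sum, use \eqref{eq:bern} when $j=0$ and Lemma \ref{lem:forb} when $j\ge1$. Its norm in $L^2(E)$ is at most $C\|F\|$ times
$$t_0\mu_0^{1/2}+\sum_{j=1}^{k_*}t_j\big(8^{-j}\mu_j^{1/2}+\mu_j^{-1/2}\big)\lesssim\mu_0^{-3/2}+\mu_0^{-3}\mu_{k_*}^{1/2}\lesssim\mu_0^{-3/2}.$$
Here we used $\mu_{k_*}\approx\mu_0^3t_*\lesssim\mu_0^3$.

For the second sum, decompose $F=\sum_{i\le k_*}F_i$ orthogonally, with
$$F_{k_*}=1_{\{|P|\le1/t_*\}}F,\qquad F_i=1_{\{1/t_{i+1}<|P|\le1/t_i\}}F\quad(i<k_*).$$
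Then $u_{k,i}=m_{\min(k-1,k_*)}(P)F_i$ is a $\Lambda_i$-cluster, where $\Lambda_i=\max(\lambda,1/t_i)\approx1/t_i$. It satisfies $\|u_{k,i}\|\lesssim\min(t_k,t_i)\|F_i\|$, so
$$N_{k,i}:=\Lambda_i^{1/2}\|u_{k,i}\|\lesssim\mu_0^{-3/2}\mu_k^{1/2}\,2^{-|k-i|/2}\|F_i\|.$$
The terms with $i<0$ are summed absolutely using \eqref{eq:band}:
$$\sum_{k\ge1}\sum_{i<0}\|\gamma_ku_{k,i}\|\lesssim\mu_0^{-3/2}\sum_{k\ge1}\sum_{i<0}2^{-(k-i)/2}\|F\|\lesssim\mu_0^{-3/2}\|F\|.$$
For $i\ge0$ we have $\Lambda_i\lesssim\mu_0^2$, so Lemma \ref{lem:orth} applies. Put $c_k=\sum_i2^{-|k-i|/2}\|F_i\|$. Young's inequality gives $\sum c_k^2\lesssim\|F\|^2$, and then
$$\Big\|\sum_{k\ge1}\sum_{i\ge0}\gamma_ku_{k,i}\Big\|^2\lesssim\mu_0^{-3}\sum_{k,k'}\frac{(\mu_k\mu_{k'})^{1/2}}{\max(\mu_k,\mu_{k'})}c_kc_{k'}=\mu_0^{-3}\sum_{k,k'}2^{-|k-k'|/2}c_kc_{k'}\lesssim\mu_0^{-3}\|F\|^2 .$$
This proves \eqref{eq:in}.

\subsection{Arbitrary sources: proof of \eqref{eq:out}}
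Write $Q=Q_{\mu_0}$ and $u=m_{k_*}(P)F$, so that $u|_\Sigma=Qu+\sum_{k\ge1}\gamma_ku$. Applying \eqref{eq:band} to each $m_{k_*}(P)F_i$ gives
$$\sum_{k\ge1}\|\gamma_ku\|\lesssim\sum_{k\ge1}\mu_k^{-1/2}\sum_{i\le k_*}t_i^{1/2}\|F_i\|\lesssim(\lambda\mu_0)^{-1/2}\|F\|.$$
It remains to bound $Y=1_EQ\,m_{k_*}(P)$. Let $c(t)=\int_0^\infty\chi(t+t')\chi(t')\,dt'$, which is smooth and vanishes for $t\ge2$. Then $YY^*=X+X^*$, where
$$X=t_*\int_0^\infty c(t/t_*)\,1_EQe^{-itP}Q^*1_E\,dt .$$
Insert the partition $1=\chi(t/t_0)+\sum_{j=1}^{k_*+1}b(t/t_j)$, valid for $t\le2t_*$. Since $\|Q\|\lesssim\mu_0^{1/2}$, the first piece has norm $O(t_*t_0\mu_0)$.

For $h\in L^2(E)$ we have $Q^*h=\mu_0\check\chi(\mu_0s)\zeta(s)J^{-1/2}h(y)$ in normal coordinates. Its part in $|s|\ge2^j/\mu_0$ has norm $O(8^{-j}\mu_0^{1/2})\|h\|$. Since $E\subset U$, Lemma \ref{lem:forb} with $\mu=\mu_0$ applies to the rest. So the $j$-th piece has norm $O(t_*t_j(8^{-j}\mu_0+1))$. Summing,
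$$\|Y\|^2\lesssim t_*(\mu_0^{-1}+t_*)\lesssim(\lambda\mu_0)^{-1}.$$
This proves \eqref{eq:out}, and completes the proof of Proposition \ref{prop:main}.

\section{Sharp examples and further remarks}\label{sec:sharp}

All the lower bounds follow from one test. In orthonormal coordinates, write $x=(x_1,x')$.

\begin{lemma}\label{lem:test}
Let $\lambda^{-1/3}\lesssim r\le L\lesssim1$, $d=(r/\lambda)^{1/2}$ and $\theta=d/r$. Suppose that
$$E\subset\pO\cap\{|y_1|\le r,\ |y'|\le Cd\},\qquad V\subset\Omega\cap\{2L\le x_1\le CL,\ |x'|\le CL\theta\},$$
with $\sigma(E)\gtrsim rd^{n-2}$ and $|V|\gtrsim L(L\theta)^{n-1}$. Then $\|S_\lambda\|\gtrsim\lambda^{-3/4}L^{1/2}r^{1/4}$.
\end{lemma}

\begin{proof}
For $x\in V$ and $y$ in the cylinder containing $E$, the function $\Psi=\lambda(|x-y|+y_1)$ satisfies
$$|\partial_{y_1}\Psi|\lesssim\lambda\theta^2=1/r,\qquad|\nabla_{y'}\Psi|\lesssim\lambda\theta=1/d .$$
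Cut the cylinder into boundedly many cells so that, for each $x\in V$, both $\Psi$ and $\log|x-y|$ vary by at most $1/10$ on each cell. Some cell meets $E$ in a set $E'$ with $\sigma(E')\gtrsim\sigma(E)$.

Take $f=e^{i\lambda y_1}1_{E'}$. The Hankel asymptotics
$$K_\lambda(z)=c_n\lambda^{\frac{n-3}2}|z|^{-\frac{n-1}2}e^{i\lambda|z|}\big(1+O((\lambda|z|)^{-1})\big),\qquad c_n\ne0,$$
give $|S_\lambda f|\gtrsim\lambda^{\frac{n-3}2}L^{-\frac{n-1}2}\sigma(E')$ on $V$. Using $d\theta=1/\lambda$, we conclude that
$$\|S_\lambda\|\gtrsim\lambda^{\frac{n-3}2}L^{-\frac{n-1}2}\big(\sigma(E)|V|\big)^{1/2}\gtrsim\lambda^{-1/2}(Ld)^{1/2}.\qedhere$$
\end{proof}

\subsection{Sharpness of Theorem \ref{thm:main}}
Let $O$ be one of the convex domains, with inscribed ball $B(o,\varrho)$. Let $r=\epsilon\,\ell_O(\lambda)$ with $\epsilon\le1/8$ a small constant, and define $d,\theta$ as in Lemma \ref{lem:test}. Note that $\theta\to0$ as $\lambda\to\infty$. Since $4r<\ell_O$, we can choose coordinates so that $0\in\partial O$, $4re_1\in\overline O$, and an outward unit normal $\nu$ at $0$ satisfies $|\nu\cdot e_1|\le\theta/2$.

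By convexity, $O$ contains the balls
$$B_t=B\big((1-d)te_1+d\,o,\ d\varrho\big),\qquad0\le t\le4r .$$
They lie within $O(d)$ of the segment $[0,4re_1]$, and hence within $O(d)$ of the supporting hyperplane $\nu^\perp$. Move each point of $\bigcup_{t\le r/2}B_t$ in the direction $\nu$ until it meets $\partial O$, and let $E$ be the resulting set. Each point moves a distance $O(d)$, so $E$ lies in the cylinder of Lemma \ref{lem:test}. Its projection to $\nu^\perp$ has measure $\gtrsim rd^{n-2}$, so $\sigma(E)\gtrsim rd^{n-2}$.

If $O\supset\Omega$, take $L=r$ and $V=\bigcup_{3r\le t\le4r}B_t$. This set lies within $O(d)$ of $\partial O$, so it avoids the holes. Lemma \ref{lem:test} gives $\|S_\lambda\|\gtrsim\lambda^{-3/4}\ell_O^{3/4}$.

If $O$ is a hole, fix $L$ so small that all points outside $\overline O$ and within $4L$ of $O$ belong to $\Omega$. Choose $\epsilon$ so that $r\le L$, and take
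$$V=\{2L\le x_1\le3L,\ |x'|\le10L\theta,\ x\cdot\nu>0\}\subset\Omega .$$
The last condition keeps a fixed fraction of the cylinder, because $|\nu\cdot e_1|\le\theta/2$. Lemma \ref{lem:test} gives $\|S_\lambda\|\gtrsim\lambda^{-3/4}\ell_O^{1/4}$. Theorem \ref{thm:main} is proved.

\subsection{Proofs of the corollaries}
\begin{proof}[Proof of Corollary \ref{cor:rates}]
If $\delta_\Omega(r)\approx r^p$, then $\ell_\Omega\approx\lambda^{-1/(2p-1)}$, which gives the stated exponent. For $\{\sum|x_i|^p<1\}$, summing the inequality
$$|x_i|^p\ge|y_i|^p+p|y_i|^{p-2}y_i(x_i-y_i)+c_p|x_i-y_i|^p$$
gives $\delta_\Omega\gtrsim r^p$. The point $y=e_1$ gives the reverse bound.

In a smooth convex domain, each normal section is locally the graph of a convex function $\phi$ with $\phi(0)=\phi'(0)=0$. If the maximal order of contact is $p$, then $\sum_{k=2}^p|\phi^{(k)}(0)|\ge c$ uniformly, by compactness. Taylor's formula and the equivalence of norms on polynomials give $\phi(r)=\max_{[0,r]}|\phi|\gtrsim r^p$ for small $r$. A line with contact of order $p$ gives the reverse bound.

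For (ii), a segment in $\pO$ makes $\delta_\Omega$ vanish for small $r$, so $\ell_\Omega\approx1$. If there is no segment, then $\delta_\Omega(r)>0$ for all $r$, so $\ell_\Omega\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:BH}]
For convex $\Omega$, Theorem \ref{thm:main} shows that $\|S_\lambda\|\lesssim\lambda^{-1}$ if and only if $\ell_\Omega\lesssim\lambda^{-1/3}$. By the definition of $\ell_\Omega$, this is equivalent to $\delta_\Omega(r)\gtrsim r^2$.

Suppose that $\Omega$ is not convex. Then the tangent hyperplane at some $y\in\pO$ meets $\Omega$. Indeed, otherwise the connected set $\Omega$ would lie strictly on one side of every tangent hyperplane, and no segment with endpoints in $\Omega$ could meet $\pO$.

Choose coordinates with $y=0$, $e_1$ tangent at $y$, and $3Le_1\in\Omega$. Take $r=\lambda^{-1/3}$, so that $d=r^2$. Let $E$ be the part of $\pO$ near $0$ lying over a tangent box of length $r$ along $e_1$ and width $d$ in the other directions. Its height is $O(d)$, since the boundary is $C^{1,1}$. Let $V=\{|x_1-3L|\le c,\ |x'|\le L\theta\}$ with $c$ small. Lemma \ref{lem:test} gives $\|S_\lambda\|\gtrsim\lambda^{-3/4}\lambda^{-1/12}=\lambda^{-5/6}$.
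\end{proof}

\subsection{Further remark: rough and saddle-shaped boundaries}
The lower bounds in Theorem \ref{thm:main} use no regularity, and hold for all bounded convex domains. The upper bounds use the $C^{1,1}$ hypothesis to obtain normal coordinates satisfying \eqref{eq:W}, and they use the sign of $W$ in Lemma \ref{lem:band}. We have not proved them for arbitrary convex domains, and we have not determined the exact order for boundaries with saddle points.

\end{document}
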